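\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{On the regularity of stationary subsolutions to free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study functions which are stationary under inner variations of $\int(|\nabla u|^2+\chi)$, with $\chi$ bounded, and whose Laplacian is bounded from below. Neither continuity nor an equation is assumed. We show that such functions are H\"older continuous in every dimension and Lipschitz in the plane. In higher dimensions they are Lipschitz if $\Delta u$ charges only finitely many level sets, or if $u$ is nonnegative and locally Lipschitz where it is positive. The Lipschitz estimate is universal. This removes the H\"older assumption, the restrictions on the phase, and the harmonicity from a recent theorem of Restrepo.
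\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open and let $\chi$ be bounded and measurable. A function $u\in H^1_\loc(\Omega)$ is stationary for the energy $\int_\Omega(|\nabla u|^2+\chi)$ if
\begin{equation}\label{stat}
 \int_\Omega\big[(|\nabla u|^2+\chi)\diver X-2\nabla u\cdot DX\,\nabla u\big]\,dx=0
 \qquad\text{for all }X\in\Lip_c(\Omega;\R^n).
\end{equation}
For smooth functions this reads $\nabla\chi=2\Delta u\,\nabla u$. The choice $\chi=F(u)$ therefore corresponds to the equation $2\Delta u=F'(u)$, and each jump of $F$ creates a free boundary. When $F$ is nondecreasing, as in the one-phase problem \cite{AC} and the Alt--Phillips problem \cite{AP}, solutions are subharmonic. In the two-phase problem \cite{ACF}, the function $|u|$ is subharmonic and satisfies \eqref{stat}. We ask how much regularity follows from these two properties alone.

Kriventsov and Weiss \cite{KW} included a Lipschitz bound in their definition of a variational solution of the one-phase problem. Restrepo \cite{R} showed that H\"older continuity is enough: if $u\geq0$ is H\"older continuous, harmonic in $\{u>0\}$, and satisfies \eqref{stat} with $\mathbf 1_{\{u>0\}}\leq\chi\leq1$, then $u$ is Lipschitz. For a general bounded phase he obtained a $\sqrt{\log}$-Lipschitz modulus. When $\chi=0$ and $u\Delta u=0$, Cheng and Wang \cite{CW} proved that H\"older solutions are Lipschitz, and the H\"older assumption can be dropped by Lee's theorem on multivalued maps \cite{Lee}. The results that dispense with harmonicity are planar and concern particular phases: see Rodiac \cite{Ro} for constant $\chi$, and De Philippis, Hirsch and Nahon \cite{DHN} for $\chi=\mathbf 1_{\{u\neq0\}}$.

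Our main result replaces the equation by an inequality and allows every bounded phase.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be open, $n\geq2$, and $K\geq0$. Let $u\in H^1_\loc(\Omega)$ and $\chi\in L^\infty(\Omega)$ satisfy \eqref{stat} and
\begin{equation}\label{sub}
 \Delta u\geq-K\qquad\text{in the sense of distributions.}
\end{equation}
Then $u\in C^\alpha_\loc(\Omega)$ for some $\alpha=\alpha(n)>0$. Assume further that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $n=2$;
\item $|\Delta u|(\{u=t\})>0$ for at most finitely many $t\in\R$;
\item $u\geq0$, and $u$ is locally Lipschitz in the open set $\{u>0\}$.
\end{enumerate}
Then $u$ is locally Lipschitz in $\Omega$, and whenever $B_{2R}(x_0)\subset\subset\Omega$,
\begin{equation}\label{bound}
 \|\nabla u\|_{L^\infty(B_R(x_0))}\leq C(n)\Big(\frac{\|u\|_{L^\infty(B_{2R}(x_0))}}{R}+\|\chi\|_{L^\infty(B_{2R}(x_0))}^{1/2}+KR\Big).
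\end{equation}
\end{theorem}

We make four comments. First, (b) and (c) are qualitative: neither the number of levels nor the local Lipschitz constants enter \eqref{bound}. Both hold in the setting of \cite[Theorem 1.1]{R}, which is thus a special case.

Second, let $u\in H^1_\loc$ be continuous and stationary, of any sign. Suppose that $u\in W^{2,1}_\loc(\{u\neq0\})$ and that $\operatorname{sgn}(u)\Delta u\geq-K$ in that set. By Kato's inequality each $(|u|-\eps)_+$ satisfies \eqref{sub}, hence so does $|u|$, and $\Delta|u|$ charges no positive level. So $u$ is Lipschitz. In particular the logarithm in \cite[Theorem 2.1]{R} can be removed. No upper bound on $\operatorname{sgn}(u)\Delta u$ is needed near the zero set.

Third, nonnegative solutions may have free boundaries on infinitely many levels which accumulate only at zero. One applies (b) locally in $\{u>0\}$, and then (c).

Fourth, in the plane \eqref{stat} says that $\nabla^\perp u$ is a steady weak solution of the Euler equations with Bernoulli function $\chi/2$. By (a), such a flow has locally bounded velocity if its Bernoulli function is bounded and its vorticity is a measure bounded from below.

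\subsection{On the role of the assumptions}
The example $u=|x_1|$ shows that Lipschitz regularity is optimal. Without \eqref{sub} the estimate fails, since $u=\dist(x_1,\eps\mathbb Z)$ is stationary with $\chi=0$.

Boundedness of $\chi$ cannot be relaxed to $L^p$ integrability for all $p<\infty$. Indeed, $u=|x|\log(1/|x|)$ is subharmonic near the origin and satisfies (b) and (c). It is stationary for the radial phase defined by $\chi'=2u'\Delta u$, which is $O(|\log|x||^3)$.

We do not know whether (b) and (c) can both be omitted when $n\geq3$. By the proof of Lemma~\ref{growth}, it would suffice to show that every entire subharmonic function of linear growth which satisfies \eqref{stat} with $\chi=0$ depends on one variable. H\"older continuity, strong compactness, the regularity of flat solutions (Theorem~\ref{flat}), and linear growth from minimum points (Lemma~\ref{growth}) are all proved without (a)--(c).

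\subsection{Proof strategy}
We first write \eqref{stat} as a double integral against $\Delta u$, as is done for vortex sheets \cite{De,Sch}. The kernel is nonnegative when $X$ is the gradient of a convex function. We build such a function from optimal transport maps in the coordinate hyperplanes and deduce that the energy cannot concentrate. Testing a positive stress with a transport map is an idea of Serre \cite{Se}.

The phase disappears in any blow-up along which the slope becomes large. For $\chi=0$ we prove two rigidity results. One concerns points where $u$ can be touched from below. It uses a Weiss-type formula \cite{W}, and the fact, going back to Gromov and Schoen \cite{GS}, that subharmonicity suffices for the monotonicity of the frequency. The other is a Liouville theorem for asymptotically flat solutions. There we linearize the support of $\Delta u$ to a half-harmonic function, following an idea of Nazarov, Tolsa and Volberg \cite{NTV}.

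The main step is an improvement of flatness with no error term coming from $\chi$. To obtain it we measure the distance from $u$ to all functions of one variable, and we track the slope through Modica's quantity $|\nabla u|^2-\chi$ \cite{Mo}.

\subsection{Organization of the paper}
Section~\ref{s2} contains the H\"older estimate, and Section~\ref{s3} treats the case $\chi=0$. Flat solutions are studied in Section~\ref{s4}. Theorem~\ref{main} is proved in Section~\ref{s5}.

\subsection{Notation and conventions}
By adding a dummy variable we assume $n\geq3$, so that (a) means that $u$ depends on two variables. Constants $c,C>0$ are dimensional unless stated otherwise. We write $x=(x',x_n)$ and $u_n=\partial_nu$, and primes refer to the first $n-1$ variables. We fix a radial mollifier $\varrho\in C_c^\infty(B_{1/4})$ and put $\varrho_r=r^{-n}\varrho(\cdot/r)$.

We call $u$ a \emph{$\delta$-solution} if $\Delta u\geq-\delta$ and \eqref{stat} holds with $|\chi|\leq\delta^2$. Then $(u(x_0+rx)-c)/(Mr)$ is a $\delta/M$-solution for $r\leq1$, and for all $r$ if $\delta=0$. Subharmonicity of $u+\delta|x|^2/2n$ gives, for the same radii,
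\begin{equation}\label{cacc}
 \Big(\fint_{B_r}|\nabla u|^2\Big)^{1/2}+\frac{|\Delta u|(B_r)}{r^{n-1}}\leq C\Big(\frac{\osc_{B_{2r}}u}{r}+\delta\Big).
\end{equation}

A \emph{profile} is a function $c+x\cdot e$ or $c+|x\cdot e-t|$ with $|e|=1$. A nonconstant $0$-solution of one variable is convex with $|u'|$ constant, so it is a positive multiple of a profile.

\section{H\"older continuity}\label{s2}

\begin{theorem}\label{holder}
There is $\alpha=\alpha(n)>0$ such that every $1$-solution in $B_4$ with $\|\nabla u\|_{L^2(B_4)}\leq1$ satisfies $[u]_{C^\alpha(B_{1/2})}\leq C$ and
\begin{equation}\label{transl}
 \int_{B_{1/2}}|\nabla u(x+z)-\nabla u(x)|^2\,dx\leq C|z|^{1/n}\qquad\text{for }|z|\leq1/4.
\end{equation}
\end{theorem}

\subsection{Basic identities}
Set $S(w)=|\nabla w|^2I-2\nabla w\otimes\nabla w$. For smooth $w$ we have $\diver S(w)=-2\Delta w\,\nabla w$. Let $\Gamma$ be the fundamental solution of $\Delta$, so that $\nabla\Gamma=c_nx/|x|^n$. For a measure $\nu\geq0$ put
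\[
 \mathcal B_X(\nu)=c_n\iint\frac{(x-y)\cdot(X(x)-X(y))}{|x-y|^n}\,d\nu(x)\,d\nu(y).
\]

\begin{lemma}\label{twobody}
Let $\nu\geq0$ have compact support and finite energy $\iint|x-y|^{2-n}d\nu\,d\nu$. If $X$ is linear, or smooth with compact support, then
\begin{equation}\label{tb1}
 \int_{\R^n}S(\Gamma*\nu):DX=\mathcal B_X(\nu).
\end{equation}
Let $u$ be a $\delta$-solution near $\overline B_R$, let $\nu$ be the restriction of $\Delta u+\delta$ to $B_R$, and let $h=u-\Gamma*\nu$. Then $\nu$ has finite energy, and for $X\in C_c^\infty(B_R;\R^n)$,
\begin{equation}\label{tb2}
 \mathcal B_X(\nu)=-2\int X\cdot\nabla h\,d\nu+2\delta\int X\cdot\nabla u-\int\chi\diver X.
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\nu$, integrate by parts and symmetrize. If $X$ is linear, the boundary term on $\partial B_L$ is $O(L^{2-n})$. For general $\nu$ we mollify. The gradients of the potentials converge in $L^2(\R^n)$. The mollified kernel is bounded by $C_X|x-y|^{2-n}$ and converges off the diagonal, which is $\nu\otimes\nu$-null. Dominated convergence gives \eqref{tb1}.

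In the second statement, $\nu\leq\zeta(\Delta u+\delta)\in H^{-1}$ for a cutoff $\zeta$, so $\nu$ has finite energy. The function $h$ is smooth in $B_R$, with $\Delta h=-\delta$. We obtain \eqref{tb2} by expanding $S(\Gamma*\nu+h)$ in \eqref{stat} and integrating by parts in the terms containing $h$.
\end{proof}

\subsection{Estimates and compactness}

\begin{lemma}\label{noconc}
Let $u$ be as in Theorem~\ref{holder}, and let $\nu$ be the restriction of $\Delta u+1$ to $B_3$. Then
\[
 \nu\otimes\nu\big(\{(x,y)\in B_1\times B_1:|x-y|<r\}\big)\leq Cr^{n-2+1/n}.
\]
\end{lemma}

\begin{proof}
The mass and the energy of $\nu$ are at most $C$, and $|\nabla h|\leq C$ in $B_2$. We may assume that $r$ is small. Consider the half-open cubes $Q$ of a grid of side $r$ which meet $B_1$. It suffices to bound $\sum\nu(Q)^2$ by $Cr^{n-2+1/n}$.

Let $\mathcal F$ consist of the $N=\lceil r^{2-n-1/n}\rceil$ cubes of largest mass. The remaining cubes have mass at most $C/N$ each, so they contribute at most $C/N$, as required.

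For $1\leq i\leq n$, let $G_i$ be the projection of $\bigcup\mathcal F$ onto $e_i^\perp$. Its $(n-1)$-dimensional measure is at most $2r^{(n-1)/n}$. By Brenier's theorem \cite{Br}, there is a convex $1$-Lipschitz function $\phi_i$ on $e_i^\perp$ whose gradient sends the uniform probability on $G_i$ to the uniform probability on $B_1'$. The absolutely continuous part of $D^2\phi_i$ has determinant $|B_1'|/|G_i|$ almost everywhere in $G_i$ \cite{Mc}. Hence $\Delta\phi_i\geq cr^{-1/n}$ on $G_i$ as measures.

Extend $\phi_i$ to $\R^n$ independently of $x_i$. For $Q\in\mathcal F$, the matrix $M_i=D^2\phi_i(Q)/|Q|$ is nonnegative, annihilates $e_i$, and has trace at least $cr^{-1/n}$. Given a unit vector $\xi$, choose $i$ with $|\xi_i|^2\geq1/n$. Then the trace of $M_i$ on $\xi^\perp$ is at least $\frac1n\tr M_i$. Taking for $\xi$ the top eigenvector of $\sum_iM_i$, we see that this sum has two eigenvalues which are at least $cr^{-1/n}$.

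Let $\phi$ be the convolution of $\sum_i\phi_i$ with a mollifier which is at least $cr^{-n}$ on $B_{2\sqrt nr}$. Then $\phi$ is smooth and convex, $|\nabla\phi|\leq n$, and
\[
 D^2\phi\geq cr^{-1/n}\Pi_Q\qquad\text{in each }Q\in\mathcal F,
\]
where $\Pi_Q$ is an orthogonal projection of rank two.

We use $X=\zeta\nabla\phi$ in \eqref{tb2}, where $0\leq\zeta\in C_c^\infty(B_2)$ equals one on $B_{3/2}$. Since $\Delta\phi\geq0$, we have $\int|\diver X|\leq C$, and therefore $\mathcal B_X(\nu)\leq C$. On the other hand,
\[
 (x-y)\cdot(X(x)-X(y))\geq\zeta(x)\,(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y))-C|x-y|^2,
\]
and the first term on the right is nonnegative. Writing $\nu_Q$ for the restriction of $\nu$ to $Q$, we obtain $\sum_{Q\in\mathcal F}\mathcal B_{\Pi_Q}(\nu_Q)\leq Cr^{1/n}$.

Because $\Pi_Q$ has rank two, \eqref{tb1} gives
\[
 \mathcal B_{\Pi_Q}(\nu_Q)=2\int_{\R^n}|(I-\Pi_Q)\nabla\Gamma*\nu_Q|^2\geq c\,r^{2-n}\nu(Q)^2.
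\]
For the inequality, take a unit vector $\xi\in\ker\Pi_Q$ and note that $\xi\cdot\nabla\Gamma*\nu_Q\geq cr^{1-n}\nu(Q)$ on $Q+2\sqrt n\,r\xi$. Summing over $\mathcal F$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holder}]
Let $w$ be the potential of the restriction of $\nu$ to $B_1$. Then $|D^2(u-w)|\leq C$ in $B_{3/4}$. Expanding the square and using Lemma~\ref{noconc} on dyadic scales, we find
\[
 \|\nabla w(\cdot+z)-\nabla w\|_{L^2}^2\leq C\iint_{B_1\times B_1}\min\Big\{1,\frac{|z|^2}{|x-y|^2}\Big\}\frac{d\nu\,d\nu}{|x-y|^{n-2}}\leq C|z|^{1/n}.
\]
This proves \eqref{transl}. In particular, $1$-solutions which are bounded in $H^1$ are precompact in $H^1_\loc$.

Let $D(r)=r^{2-n}\int_{B_r}|\nabla u|^2$. For a $0$-solution, radial fields in \eqref{stat} give
\begin{equation}\label{mono}
 D'(r)=2r^{2-n}\int_{\partial B_r}(\partial_ru)^2.
\end{equation}
We claim that, for some $\sigma>0$, every $\sigma$-solution in $B_1$ with $D(1)\leq1$ has $D(1/2)\leq1-\sigma$. Otherwise compactness yields a $0$-solution with $D(1/2)\geq1\geq D(1)$. By \eqref{mono}, $\partial_ru=0$ in $B_1\setminus B_{1/2}$. Testing the measure $\Delta u\geq0$ with radial cutoffs shows that it vanishes. So $u$ is harmonic, and hence constant, which is absurd.

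By scaling, $D(r/2)\leq(1-\sigma)\max\{D(r),r^2/\sigma^2\}$ for a $1$-solution, at any center and for $r\leq1$. Iteration and Morrey's lemma give the H\"older bound.
\end{proof}

Together with \eqref{cacc}, this gives the following fact, which we use without further mention.

\begin{corollary}
A locally bounded sequence of $\delta_k$-solutions with $\delta_k\to0$ has a subsequence converging to a $0$-solution, locally uniformly and strongly in $H^1_\loc$.
\end{corollary}

\section{Solutions with zero phase}\label{s3}

In this section $u$ is a $0$-solution and $\mu=\Delta u$. For $\xi\in\R^n$, the function $w=u-\xi\cdot x$ satisfies
\begin{equation}\label{tilt}
 \int S(w):DX=-2\int\xi\cdot X\,d\mu.
\end{equation}

\begin{lemma}\label{linear}
There is $\eps_0>0$ such that, if $|u-x_n|\leq\eps_0$ in $B_1$, then $u$ is harmonic in $B_{1/2}$.
\end{lemma}

\begin{proof}
Fix a center in $B_{1/2}$. Let $\xi_r$ be the mean of $\nabla u$ on the ball $B_r$ with that center, and let $E(r)=\fint_{B_r}|\nabla u-\xi_r|^2$. Suppose that $|\xi_r|\in[\frac12,2]$ and that $E(r)$ is small; this holds for $r=1/4$. Let $w=u-\xi_r\cdot x$. Using a cutoff times $\xi_r$ in \eqref{tilt}, we get $\mu(B_{r/2})\leq Cr^{n-1}E(r)$.

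By Theorem~\ref{holder} and Poincar\'e's inequality, $r^{-1}\osc_{B_{r/2}}w=o(1)$ as $E(r)\to0$. The harmonic replacement $h$ of $w$ in $B_{r/2}$ therefore satisfies
\[
 \int_{B_{r/2}}|\nabla(w-h)|^2=\int_{B_{r/2}}(h-w)\,d\mu\leq o(1)\,r^nE(r).
\]
It follows that $E(\theta r)\leq(C\theta^2+o(1)\theta^{-n})E(r)\leq\theta^{3/2}E(r)$ for a suitable $\theta$. Since $|\xi_{\theta r}-\xi_r|\leq CE(r)^{1/2}$, this can be iterated. Thus $\mu(B_r(x))\leq Cr^{n+1/2}$ for all $x\in B_{1/2}$ and small $r$, and $\mu(B_{1/2})=0$.
\end{proof}

\subsection{Monotonicity formulae and contact points}
For a function $w$ let $H(r)=r^{1-n}\int_{\partial B_r}w^2$, and let $N=D/H$ be its frequency. Integration along rays gives $\|w(r\cdot)-w(\lambda r\cdot)\|^2_{L^2(\partial B_1)}\leq C(1-\lambda)D(r)$ for $\lambda\in[\frac12,1]$. Hence, for a dimensional $\lambda_0<1$,
\begin{equation}\label{doub}
 N(r)\leq2\quad\Longrightarrow\quad H(\lambda_0r)\geq H(r)/4.
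\end{equation}

We use the following consequence of \cite[Lemma 2.11]{R}. Let $v\in H^1_\loc(\R^n)$ be nonzero, locally H\"older continuous, harmonic in $\{v\neq0\}$, and stationary with $\chi=0$. If $v$ is homogeneous of degree $\gamma>0$, then $\gamma\geq1$, and $\gamma=1$ only if $|v|=c|x\cdot e|$.

\begin{lemma}\label{nonneg}
Let $w\geq0$ be a nonzero entire $0$-solution with $w(0)=0$. If $N\leq1$, or if $w$ grows at most linearly, then $w=c|x\cdot e|$.
\end{lemma}

\begin{proof}
Let $J(r)=r^{2-n}\int_{B_r}w\,d\Delta w\geq0$. Then $rH'=2(D+J)$. By \eqref{mono} and Cauchy--Schwarz, $rD'\geq2(D+J)^2/H$. Wherever $H>0$, we deduce that
\[
 rN'\geq2J(D+J)/H^2\geq0,\qquad rH'/H\geq2N.
\]
Thus linear growth implies $N\leq1$. By \eqref{doub}, $H$ is then positive and doubling at all radii.

If $N$ is constant, then $J=0$ and equality holds in Cauchy--Schwarz. In that case $w$ is harmonic in $\{w>0\}$ and homogeneous of degree $N$, and the degree is positive because $w(0)=0$.

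By doubling, $w(r\cdot)/\sqrt{H(r)}$ converges along a sequence $r\to0$ to a nonzero $0$-solution which is nonnegative, vanishes at the origin, and has constant frequency $N(0+)$. The quoted result gives $N(0+)\geq1$. Therefore $N\equiv1$, and the same result applies to $w$ itself.
\end{proof}

\begin{lemma}[Contact points]\label{contact}
Suppose that $u(0)=0$ and $u(x)\geq\xi\cdot x-C_0|x|^2$ near the origin, with $\xi\neq0$. Then there are $r_j\to0$ and $M_j>0$ such that, uniformly in $B_1$, either
\[
 \text{\rm(A)}\quad\frac{u(r_jx)}{r_j}\to\xi\cdot x,\qquad\text{or}\qquad\text{\rm(B)}\quad\frac{u(r_jx)}{M_jr_j}\to\frac{|\xi\cdot x|}{|\xi|}.
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $u$. Let $\ell=\xi\cdot x$, $w=u-\ell$ and $r=e^{-t}$. A dot denotes $d/dt$, and norms and products are those of $L^2(\partial B_1)$. Set $V(t)=w(r\cdot)/r$, $a=\|V\|$, and
\[
 E=r^{-n}\int_{B_r}|\nabla w|^2,\qquad J=r^{-n}\int_{B_r}w\,d\mu,\qquad I=r^{-n}\int_{B_r}|w|\,d\mu.
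\]
The function $w$ is subharmonic and $w\geq-C_0|x|^2$. So (A) holds if $\liminf_{t\to\infty}a=0$, and we assume from now on that $a\geq c>0$. By Theorem~\ref{holder} and \eqref{cacc}, $0\leq I-J\leq Cr^{2-n}\mu(B_r)\leq Cr^\alpha$.

\medskip\noindent\emph{Step 1: A monotone quantity.}
Green's formula, and \eqref{tilt} with radial fields, give for almost every $t$
\[
 a\dot a=a^2-E-J,\qquad r^{-n}\int_{B_r}\ell\,d\mu=-\langle\ell,\dot V\rangle,\qquad\dot E=2E-2\|V-\dot V\|^2+2\langle\ell,\dot V\rangle.
\]
Consequently $Z=a^2-E+2\langle\ell,V\rangle-2\int_t^\infty(I-J)$ satisfies
\begin{equation}\label{weiss}
 \dot Z=2\|\dot V\|^2+2I,\qquad a\dot a=Z-I-b,\qquad\text{where }b=2\langle\ell,V\rangle+o(1).
\end{equation}

\medskip\noindent\emph{Step 2: $Z=o(t)$.}
We may assume that $Z\to\infty$. Then $a\to\infty$ and $E\leq(1+o(1))a^2$. By \eqref{doub}, the functions $u(r\cdot)/(ra)$ are locally bounded. Their limits satisfy the hypotheses of Lemma~\ref{nonneg}, so they have the form $c|x\cdot e|$. Such functions are even and have frequency one. Hence $b=o(a)$, $E/a^2\to1$ and $Z/a^2\to0$.

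In particular $E+J\geq0$, that is $\dot a\leq a$, for large $t$. By \eqref{weiss},
\[
 2(Z-b)\dot a/a=2\dot a^2+2I\dot a/a\leq\dot Z.
\]
Fix $\eps>0$ and let $\Psi=(Z-2\eps a)/a^2$, so that $a^2\dot\Psi=\dot Z-2(Z-\eps a)\dot a/a$. For large $t$ this is nonnegative wherever $\Psi>0$. Indeed, the claim is clear if $\dot a\leq0$, and if $\dot a>0$ it follows from the last display and $b\leq\eps a$.

Since $\Psi\to0$, we conclude that $\Psi\leq0$ for large $t$. Thus $Z=o(a)$. Finally, \eqref{weiss} gives $a\leq C+C\sqrt{tZ}$, and so $Z=o(t)$.

\medskip\noindent\emph{Step 3: The blow-up.}
By Step 2 there are $t_j\geq2j$ with $Z(t_j+j)-Z(t_j-j)\to0$. Let $r_j=e^{-t_j}$, $w_j=w(r_j\cdot)/r_j$ and $a_j=a(t_j)$. By \eqref{weiss},
\begin{equation}\label{deficit}
 x\cdot\nabla w_j-w_j\to0\ \text{ in }L^2_\loc(\R^n\setminus\{0\}),\qquad\int_{B_R}|w_j|\,d\Delta w_j\to0\ \text{ for every }R.
\end{equation}
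Also $a(t_j+s)-a_j\to0$ for fixed $s$. Along a subsequence, $1/a_j\to\lambda\geq0$ and $(w_j+\ell)/a_j$ converges to a one-homogeneous $0$-solution $v$. The function $v-\lambda\ell$ is nonnegative and nonzero.

Take $X=x\phi$ in \eqref{tilt}, with $\phi\in C_c^\infty(\R^n\setminus\{0\})$. Using $\Delta(w^2)=2|\nabla w|^2+2w\mu$, we obtain
\[
 2\int\ell\phi\,d\mu=\int w\big(\diver(x\phi)-2\phi\big)d\mu+\int(x\cdot\nabla w-w)(w\Delta\phi+2\nabla w\cdot\nabla\phi).
\]
We apply this to $w_j$ and divide by $a_j$. By \eqref{deficit}, the limit is $\int\ell\phi\,d\Delta v=0$.

So $v-\lambda\ell$ is nonnegative, one-homogeneous and harmonic in each half-space $\{\pm\ell>0\}$. Pairing it with the first Dirichlet eigenfunction of the hemisphere shows that it vanishes on $\{\ell=0\}$, and hence that it is a multiple of $\ell$ on each side. Thus $v$ depends only on $\ell$. It is not linear, because $v-\lambda\ell$ is nonnegative and nonzero. Therefore $v=c|\ell|$, which gives (B).
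\end{proof}

\subsection{A Liouville theorem}

\begin{lemma}\label{liouville}
Let $u$ be an entire $0$-solution of linear growth. Suppose that every limit of $u(R\,\cdot)/R$ as $R\to\infty$ has the form $Mg$, with $g$ a profile and $M\in[\frac12,2]$. Then $u$ is a multiple of a profile.
\end{lemma}

\begin{proof}
If one limit is affine near the origin, Lemma~\ref{linear} shows that $u$ is harmonic in arbitrarily large balls, so $u$ is affine. We may therefore assume that all limits have the form $M|x\cdot e|$. Then, for large $R$, the measure $R^{1-n}\mu(R\,\cdot)$ is weakly close to $2M\Hn$ on some hyperplane $e^\perp$. By Lemma~\ref{linear}, its support is locally close to that hyperplane as well.

\medskip\noindent\emph{Step 1: $\mu$ is supported in a hyperplane.}
Let
\[
 \beta(R)^2=\min_LR^{-n-1}\int_{B_R}\dist(x,L)^2\,d\mu,
\]
where $L$ ranges over affine hyperplanes. Then $\beta(R)\to0$. If the claim fails, there are dyadic $R_k\to\infty$ such that $\beta_k=\beta(R_k)>0$ and $\beta(R)\leq\beta_k$ for all dyadic $R\geq R_k$.

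Let $\mu_k$ be the rescaled measures, rotated so that the optimal hyperplane in $B_1$ is $\{x_n=t_k\}$. Along a subsequence, $\mu_k$ converges to $\mu_\infty=2M\Hn|_{\{x_n=0\}}$. Set $f_k=(x_n-t_k)/\beta_k$.

For dyadic $R\geq1$, the optimal hyperplanes for $\mu_k$ in $B_R$ and $B_{2R}$ are $C\beta_kR$-close in $B_R$. Indeed, $B_R$ contains $n$ balls of radius $cR$ and mass at least $cR^{n-1}$ whose centers are uniformly affinely independent, and each of them contains a point within $C\beta_kR$ of both hyperplanes. Summing over scales, we get
\begin{equation}\label{fk}
 \int_{B_1}f_k^2\,d\mu_k=1,\qquad\int_{B_R}f_k^2\,d\mu_k\leq CR^{n+1}\log^2R\quad\text{for }R\geq2.
\end{equation}
Moreover $\mu_k(B_R)\leq CR^{n-1}$ for $R\geq1$. By Theorem~\ref{holder} and \eqref{cacc},
\begin{equation}\label{pot}
 \int_{B_s(x)}|x-y|^{2-n}\,d\mu_k(y)\leq C_Rs^\alpha\qquad\text{for }x\in B_R,\ s\leq2R.
\end{equation}

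Define
\[
 \mathcal Q_R(f,\phi)=\iint_{B_R\times B_R}\frac{(f(x)-f(y))(\phi(x)-\phi(y))}{|x-y|^n}\,d\mu_k(x)\,d\mu_k(y).
\]
Let $\sigma\geq1$, and let $\phi\in C_c^\infty(B_\sigma)$ satisfy $\int\phi\,d\mu_k=0$. Apply \eqref{tb2} in $B_R$ with $X=\phi e_n$. The harmonic part has $\fint_{B_R}|h|\leq CR$, so $|D^2h|\leq C/R$ in $B_{R/2}$. Hence $\mathcal Q_R(f_k,\phi)\to0$ as $R\to\infty$, for fixed $k$. For $R'>R\geq2\sigma$, the zero mean of $\phi$ gives
\[
 (\mathcal Q_{R'}-\mathcal Q_R)(f_k,\phi)=2\int\phi(x)\int_{B_{R'}\setminus B_R}\Big(\frac{f_k(x)-f_k(y)}{|x-y|^n}+\frac{f_k(y)}{|y|^n}\Big)d\mu_k(y)\,d\mu_k(x).
\]
Letting $R'\to\infty$ and using \eqref{fk}, we find
\begin{equation}\label{Qsmall}
 |\mathcal Q_R(f_k,\phi)|\leq C_\sigma\frac{\log R}R\int|\phi|(1+|f_k|)\,d\mu_k.
\end{equation}

Let $\zeta\in C_c^\infty(B_\sigma)$ equal one on $B_{\sigma/2}$. Take $\phi=\zeta^2\tilde f$, where $\tilde f$ is $f_k$ minus the constant which makes $\int\phi\,d\mu_k=0$. The numerator in $\mathcal Q_R(f_k,\phi)$ then equals
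\[
 \big((\zeta\tilde f)(x)-(\zeta\tilde f)(y)\big)^2-\tilde f(x)\tilde f(y)(\zeta(x)-\zeta(y))^2.
\]
The contribution of the last term is bounded by \eqref{fk} and \eqref{pot}. Since $\sigma$ is arbitrary, \eqref{Qsmall} implies
\begin{equation}\label{Qbound}
 \mathcal Q_R(f_k,f_k)\leq C_R\qquad\text{for every }R.
\end{equation}

Along a subsequence, $f_k\mu_k\rightharpoonup f\mu_\infty$, where $f\in L^2_\loc(\R^{n-1})$ obeys the growth bound in \eqref{fk}. Let $\phi$ be a test function with $\int\phi\,d\mu_\infty=0$. We apply \eqref{Qsmall} to $\phi-c_k\zeta$, where $c_k\to0$ restores the zero mean. By \eqref{pot} and \eqref{Qbound}, the region $|x-y|<s$ contributes at most $C_{R,\phi}\,s^{\alpha/2}$. Away from the diagonal the integrals converge. Letting $k\to\infty$, then $s\to0$, then $R\to\infty$, we obtain
\[
 \int_{\R^{n-1}}f\,(-\Delta')^{1/2}\phi=0.
\]
This integral converges absolutely, since $(-\Delta')^{1/2}\phi=O(|x'|^{-n-1})$ when $\phi$ has zero mean. The identity extends to Schwartz functions of zero mean, so $\hat f$ is supported at the origin. Thus $f$ is a polynomial, and by its growth it is affine.

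Fix a small $s$, and let $\bar f_k=\varrho_s*(f_k\mu_k)/(\varrho_s*\mu_k)$. On $B_1\cap\supp\mu_k$ the denominator is at least $c/s$ for large $k$, and $\bar f_k(x)-f(x')\to0$ uniformly. Jensen's inequality and \eqref{Qbound} give $\int_{B_1}|f_k-\bar f_k|^2d\mu_k\leq Cs$. Since $s$ is arbitrary, $\int_{B_1}|f_k(x)-f(x')|^2d\mu_k\to0$. For large $k$, the hyperplane $\{x_n=t_k+\beta_kf(x')\}$ is then better than the optimal one, a contradiction.

\medskip\noindent\emph{Step 2: $u$ is constant on this hyperplane.}
We may assume that $\supp\mu\subset\{x_n=0\}$. For large $R$ and a suitable $M$, the function $v=u(R\,\cdot)/(MR)$ is close to $|x_n|$ in $\overline B_1$. For $|y'|\leq\frac12$, consider the harmonic polynomial $\varphi=\frac1{4n}\big((n-1)x_n^2-|x'-y'|^2\big)$.

In $\overline B_1$ we have $\frac12|x_n|-\varphi\geq\frac14|x_n|+\frac1{4n}|x'-y'|^2$, with both sides vanishing at $(y',0)$. So $v-\frac12|x_n|-\varphi$ does not attain its minimum over $\overline B_1$ on $\partial B_1$. It is harmonic in both half-balls, so the minimum is attained at an interior point $z=(z',0)$. With $\xi=\nabla\varphi(z)$, which is orthogonal to $e_n$, this means that
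\[
 v(x)-v(z)\geq\tfrac12|x_n|+\xi\cdot(x-z)-|x-z|^2\qquad\text{in }B_1.
\]
If $\xi\neq0$, Lemma~\ref{contact} applies at $z$. But (A) is excluded by the term $\frac12|x_n|$, and (B) is excluded because $\supp\Delta v\subset\{x_n=0\}$. Hence $\xi=0$, that is, $z'=y'$.

We have shown that $v(x',0)\geq v(y',0)-|x'-y'|^2$ for all $x',y'\in B'_{1/2}$, so $v(\cdot,0)$ is constant there. Letting $R\to\infty$, we see that $u$ is constant on $\{x_n=0\}$. Being harmonic with linear growth on each side, $u$ depends only on $x_n$.
\end{proof}

\section{Improvement of flatness}\label{s4}

We return to a general phase, and set
\[
 P=|\nabla u|^2-\chi,\qquad\bar P(x,r)=P*\varrho_r(x),\qquad\Sigma(w)=|\nabla w|^2I-\nabla w\otimes\nabla w.
\]
Equation \eqref{stat} becomes
\begin{equation}\label{Peq}
 \nabla P=2\diver\Sigma(u).
\end{equation}

\begin{theorem}\label{flat}
There are dimensional $\eps\in(0,\frac14)$ and $\kappa>0$ with the following property. Let $u$ be an $\eps$-solution with $|u-g|\leq\eps$ in $B_1$, where $g$ is a profile.
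\begin{enumerate}[label=(\roman*)]
\item In $B_{1/2}$ we have $|\nabla u|\leq3$. For $x\in B_{1/2}$ the limit $\bar P(x,0+)$ exists, and $|\bar P(x,r)-\bar P(x,0+)|\leq Cr^\kappa$ for $r\leq1/64$.
\item If $g=|x_n|$, then $|\Delta u|$ charges a level set of $u$.
\item If $u$ is a $0$-solution, then near each point of $B_{1/2}$ it has the form $c+|h|$ with $h$ harmonic.
\end{enumerate}
\end{theorem}

\subsection{The excess}
We say that $u$ is \emph{$\eta$-flat} in $B_r(x)$ if $|u-Mg|\leq\eta r$ there, for a profile $g$ and a slope $M\in[\frac12,2]$. If $u$ is also an $\eta$-solution and $r\leq1$, strong compactness gives
\begin{equation}\label{slope}
 \bar P(x,r)=M^2+o(1)\qquad\text{as }\eta\to0.
\end{equation}
The excess is
\[
 \E(x,r)=\frac1r\inf_{e,G}\,\sup_{y\in B_r(x)}|u(y)-G(y\cdot e)|,
\]
where $|e|=1$ and $G$ is an arbitrary function of one variable. We write $e_{x,r}$ for an optimal direction, and we compare directions up to sign.

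\begin{lemma}\label{drift}
Let $u$ be a $\delta$-solution which is $\eta$-flat in $B_r(x)$, with $\delta r\leq1$ and $\eta$ small. If $|x-y|\leq r/4$ and $r/4\leq s\leq r-|x-y|$, then
\[
 |\bar P(x,r)-\bar P(y,s)|+|e_{x,r}-e_{y,s}|\leq C\E(x,r).
\]
\end{lemma}

\begin{proof}
Take $x=0$, $r=1$ and $e_{0,1}=e_n$, and write $\E=\E(0,1)$. For $|x_n|<3/4$, let $G(x_n)$ be the average of $u(\cdot,x_n)$ against a smooth probability density on $B'_{1/2}$. Then $G''\geq-C$, and $|u-G|\leq2\E$ in $B_{3/4}$. The measures $G''$ and $\Delta u$ have bounded mass in $B_{2/3}$. Integration by parts gives $\int_{B_{1/2}}|\nabla(u-G)|^2\leq C\E$.

Write $\varrho-\varrho_s(\cdot-y)=\diver X$, with $X\in C_c^\infty(B_{1/2};\R^n)$ bounded in $C^2$, and test \eqref{Peq} with $X$. The tensor $\Sigma(G)$ is divergence free, and $\Sigma(u-G)$ is $O(\E)$ in $L^1$. The cross terms have the form $\int G'\,\partial_j(u-G)\,\partial_kX_l$, and are $O(\E)$ after an integration by parts. This proves the bound on $\bar P$.

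Let $\vartheta\leq\pi/2$ be the angle between the two directions. Since $\E(y,s)\leq4\E$, the function $u$ varies by at most $C\E$ on each section of $B_s(y)$ orthogonal to either direction. Starting on the vertical axis of $B_{s/2}(y)$, we can advance along that axis by any amount up to $c\vartheta$ by moving first within one such section and then within another. Hence $\osc_{B_{s/2}(y)}u\leq C\E/\vartheta$. By flatness, this oscillation is at least $c$.
\end{proof}

\subsection{Decay of the excess}
We fix $q=20n$ and $\kappa=1/(400nq)$.

\begin{lemma}\label{decay}
There is $\eta>0$ with the following property. Let $\rho>0$, and let $u$ be an $\eta$-solution in $B_1$ which is $\eta$-flat in every ball $B_s(x)\subset B_1$ with $s>\rho$. Then, for these balls,
\[
 \E(x,s)\leq\omega(x,s):=\Big(\frac s{1-|x|}\Big)^\kappa+\Big(\frac\rho s\Big)^\kappa.
\]
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with $\eta\to0$. We omit the index and pass to subsequences freely. Fix a small $\theta>0$. Constants are independent of $\theta$, while $o(1)$ refers to the sequence, with $\theta$ and the test functions fixed.

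\medskip\noindent\emph{Step 1: Rescaling and mollification.}
Let $\Lambda\in(1,\infty)$ be the supremum of $\E/\omega$ over the balls in the statement. Choose one of them with $\E(x_0,s)\geq\frac12\Lambda\omega(x_0,s)$. Since $\E\leq\eta$, the number $A=\Lambda\omega(x_0,s/\theta)$ tends to zero, and so does $s/(1-|x_0|)$.

Rescale $u-u(x_0)$ linearly so that $B_{s/\theta}(x_0)$ becomes $B_1$. The radius $\rho$ becomes at most $A^{1/\kappa}$, which is less than
\[
 r_0:=A^{4nq}.
\]
The new function $u$ is $o(1)$-flat, with $\E(x,r)\leq CAr^{-\kappa}$, in all balls $B_r(x)\subset B_{25}$ with $r\geq r_0$. Moreover,
\begin{equation}\label{lower}
 \E(0,\theta)\geq c\,\theta^\kappa A.
\end{equation}

Let $e_{0,25}=e_n$ and $P_0=\bar P(0,25)$. Lemma~\ref{drift}, applied along dyadic chains, gives
\begin{equation}\label{chain}
 |\bar P(x,r)-P_0|+|e_{x,r}-e_n|\leq CAr^{-\kappa}\qquad\text{for }x\in B_6,\ r_0\leq r\leq12.
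\end{equation}
By \eqref{slope}, $P_0\in[\frac15,5]$. Dividing $u$ by $\sqrt{P_0}$ only affects constants, so we assume $P_0=1$. Then $u$ converges to a profile depending on $x_n$.

Set $v=u*\varrho_{r_0}$, $p=\bar P(\cdot,r_0)-1$ and $a=Ar_0^{-\kappa}=A^{0.99}$. From flatness, the excess bounds and \eqref{chain}, we have in $B_5$
\begin{gather}
 |u-v|\leq Cr_0,\qquad|\nabla v|\leq C,\qquad|\nabla'v|+|p|\leq Ca,\label{point}\\
 |v(x',x_n)-v(y',x_n)|\leq CA|x'-y'|^{1-\kappa}+CA^2.\label{horiz}
\end{gather}
Mollifying \eqref{Peq}, we obtain
\begin{equation}\label{moll}
 \diver\big(2\Sigma(v)-pI+\mathcal R\big)=0,\qquad\mathcal R=2\big(\Sigma(u)*\varrho_{r_0}-\Sigma(v)\big).
\end{equation}
Here $|\mathcal R|\leq C$ by \eqref{cacc}, and $\|\mathcal R\|_{L^1(B_5)}\leq Cr_0^{1/n}$ by \eqref{transl}. Also, $\Delta u$ has bounded mass in $B_6$, and $|D^2\Gamma*\varrho_{r_0}|\leq C(|x|+r_0)^{-n}$. Therefore
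\begin{equation}\label{Rsmall}
 \|\mathcal R\|_{L^q(B_5)}\leq CA^4,\qquad\int_{B_5}|D^2v|\leq C\log(1/A).
\end{equation}

For $x\in B_5$, the function $u$ is $o(1)$-flat in $B_{10r_0}(x)$. By \eqref{slope} and \eqref{chain}, the slope is $1+o(1)$ and the direction is $e_n+o(1)$. So in $B_{9r_0}(x)$, $v_n$ is uniformly close to $\pm1$ or to a translate of $\operatorname{sgn}(x_n)*\varrho_{r_0}$. In particular, if $v_n(x)\geq-\frac12$, then $v_n(x+\tau e_n)\geq\frac12$ for $r_0\leq\tau\leq3r_0$. By iteration, each vertical segment in $B_5$ has a \emph{transition interval} of length at most $r_0$, below which $v_n\leq-\frac12$ and above which $v_n\geq\frac12$.

We distinguish two cases. In the \emph{folded case}, the limit profile is $c+|x_n-t_*|$ with $|t_*|<\frac32$, and we work in $\mathcal C=B_1'\times(t_*-3,t_*+3)$. In the \emph{monotone case}, the limit is affine for $|x_n|<\frac32$, and we work in $\mathcal C=B_1'\times(-1,1)$. In the latter case we may assume, after a reflection, that $v_n\geq\frac12$ in $\mathcal C$.

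\medskip\noindent\emph{Step 2: Variations along level sets.}
Test \eqref{moll} with a field $\phi(x')\psi(v)$, where $\phi\in C_c^\infty(B_1';\R^n)$, $\psi$ is Lipschitz, and $\psi(v)$ vanishes near the top and bottom of $\mathcal C$. Since $\Sigma(v)\nabla v=0$, we get
\begin{equation}\label{level}
 \int_{\mathcal C}\psi(v)\big(2\Sigma(v)-pI+\mathcal R\big):D\phi=\int_{\mathcal C}\phi\cdot(pI-\mathcal R)\nabla[\psi(v)].
\end{equation}
Suppose that $|\psi|\leq1$, $|\psi'|\leq A^{-2}$ and $\int|\psi'|\leq2$. Then $\int|\psi'(v)|\,dx_n\leq C$ on each vertical segment. Put
\[
 I_\psi(x')=\int\psi(v)(2v_n^2-p)\,dx_n.
\]
For horizontal $\phi$, \eqref{level}, \eqref{point} and \eqref{Rsmall} give $|\int I_\psi\diver\phi\,dx'|\leq Ca^2\|\phi\|_{W^{1,q'}}$, where $q'$ is the conjugate exponent. The divergence has a bounded right inverse from the functions of zero mean in $L^{q'}(B_1')$ to $W_0^{1,q'}(B_1')$. By duality,
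\begin{equation}\label{Iconst}
 \Big\|I_\psi-\fint_{B_1'}I_\psi\Big\|_{L^q(B_1')}\leq CA^{1.98}.
\end{equation}

\medskip\noindent\emph{Step 3: Unfolding.}
In the folded case, let $m(x')$ be the minimum of $v$ on the vertical segment of $\mathcal C$ over $x'$. This function is $Ca$-Lipschitz. We claim that $\osc m\leq A^{1.8}$.

If not, let $t$ be the midpoint of its range, and let $\psi$ decrease linearly from $1$ to $0$ on $[t,t+A^2]$. Then $I_\psi=0$ where $m\geq t+\frac14A^{1.8}$, and $I_\psi\geq cA^{1.8}$ where $m\leq t-\frac14A^{1.8}$. By the Lipschitz bound, both sets have measure at least $cA^n$. The left side of \eqref{Iconst} is then at least $cA^{1.8+n/q}=cA^{1.85}$, which is impossible.

Let $m^*=\sup m+Cr_0$, with $C$ so large that the transition intervals lie in $\{v<m^*\}$. Define
\[
 \tilde v=\operatorname{sgn}(v_n)\,(v-m^*)_+.
\]
This function is uniformly Lipschitz, and $u=m^*+|\tilde v|+O(A^{1.8})$. The layer $\{\tilde v=0\}$ has vertical thickness $O(A^{1.8})$, and outside it $\tilde v_n=|v_n|\geq\frac12$. In the monotone case we put $\tilde v=v$, and there is no layer.

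In both cases $\nabla\tilde v\in\{0,\pm\nabla v\}$, so \eqref{level} and \eqref{Iconst} also hold with $\psi(\tilde v)$ in place of $\psi(v)$. We use them in this form from now on. Also, $\tilde v\to x_n+t_0$ uniformly, for some $t_0$.

Let $\mathcal I=[t_-,t_+]=[t_0-\frac12,t_0+\frac12]$. For $t\in\mathcal I$, define $f(x',t)$ by $\tilde v(x',f(x',t))=t$, taking the top of the layer when there is a choice. We regard $p$ and $b=|v_n|$ as functions of $(x',t)$. Then $f_t=1/b$ and $\nabla'f=-\nabla'\tilde v/b$, apart from a possible jump of $f$ of size $O(A^{1.8})$ at $t=0$. The bound \eqref{horiz} passes to $\tilde v$, since $\tilde v$ vanishes somewhere on any segment along which it changes sign. Hence
\begin{equation}\label{fholder}
 |f(x',t)-f(y',t)|\leq CA|x'-y'|^{1-\kappa}+CA^{1.8}.
\end{equation}

\medskip\noindent\emph{Step 4: Comparison of vertical lines.}
Let
\[
 J(x',t)=\int_{t_-}^t(2b-p/b)\,d\tau.
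\]
Then $J(\cdot,t)=I_\psi+O(A^{1.8})$, where $\psi$ approximates $\mathbf 1_{[t_-,t]}$ at scale $A^2$. Apply \eqref{Iconst} and Chebyshev's inequality for the values of $t$ in a grid of step $A^2$, and recall that $J$ is Lipschitz in $t$. Apply Chebyshev's inequality also to the second bound in \eqref{Rsmall}. We find a function $\bar J(t)$ such that, for all $x'$ outside a set of measure $A^{0.09}$,
\[
 \sup_{\mathcal I}|J(x',\cdot)-\bar J|\leq CA^{1.8},\qquad\|b(x',\cdot)\|_{BV(\mathcal I)}\leq CA^{-0.1}.
\]
We call such points good. Since $|v_n|\to1$ in $L^1(\mathcal C)$, we can fix a good point $y'$ for which $\beta:=b(y',\cdot)\to1$ in $L^1(\mathcal I)$. Write $p_0=p(y',\cdot)$.

For a good $x'$, let $d=b-\beta$ and $L=J(x',\cdot)-J(y',\cdot)$. Then
\[
 2d=L_t+p/b-p_0/\beta.
\]
Multiply by $d$ and integrate by parts in the first term. This gives $\int d^2\leq CA^{1.7}+Ca\int|d|$, and hence $\int d^2\leq CA^{1.7}$. Next,
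\[
 \frac1b-\frac1\beta=-\frac d{\beta^2}+O(d^2)=-\frac{L_t}{2\beta^2}-\frac{p-p_0}{2\beta^3}+O(d^2+a|d|).
\]
Another integration by parts shows that the term with $L_t$ has integral $O(A^{1.7})$ over any subinterval. Thus, for a function $\gamma$ independent of $x'$,
\begin{equation}\label{first}
 f(x',t)-f(x',t_-)=\gamma(t)-\frac12\int_{t_-}^t\frac p{\beta^3}\,d\tau+O(A^{1.7}).
\end{equation}
At the other points, \eqref{first} holds with error $O(a)$, by \eqref{point} and \eqref{fholder}. Note that $aA^{0.09}=o(A)$. For the same reason,
\begin{equation}\label{bbeta}
 a\iint|b-\beta|\,dx'\,dt=o(A).
\end{equation}

\medskip\noindent\emph{Step 5: The linearized equation.}
For $\varphi\in C_c^\infty(B_1')$ of zero mean, set
\[
 F_\varphi(t)=\frac1A\int f\varphi\,dx',\qquad\Pi_\varphi(t)=\frac1A\int p\,\varphi\,dx'.
\]
By \eqref{fholder}, $F_\varphi$ is bounded. Step 4 gives, uniformly in $t$,
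\begin{equation}\label{ode1}
 F_\varphi(t)-F_\varphi(t_-)=-\frac12\int_{t_-}^t\beta^{-3}\Pi_\varphi+o(1).
\end{equation}

Now take $\phi=\varphi e_n$ in \eqref{level}, with $\psi$ compactly supported in the interior of $\mathcal I$. On the left side, $\mathcal R$ and the layer contribute $o(A)\|\psi\|_\infty$. The rest of the left side is $2\iint\psi\,b\,\nabla'f\cdot\nabla\varphi\,dx'dt$. By \eqref{bbeta}, we may replace $b$ by $\beta$ there with the same error. The right side equals $A\int\psi'(\Pi_\varphi-\mathcal R_\varphi)\,dt$, where $\mathcal R_\varphi$ does not depend on $\psi$ and $\|\mathcal R_\varphi\|_{L^1(\mathcal I)}=o(1)$. Thus
\[
 \int\psi'(\Pi_\varphi-\mathcal R_\varphi)=-2\int\psi\beta F_{\Delta'\varphi}+o(1)\|\psi\|_\infty.
\]
It follows that, for a constant $c_\varphi$,
\begin{equation}\label{ode2}
 \Pi_\varphi=c_\varphi+2\int_{t_-}^t\beta F_{\Delta'\varphi}+o(1)\qquad\text{in }L^1(\mathcal I).
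\end{equation}
Evaluating \eqref{ode1} at $t_+$ shows that $c_\varphi$ is bounded. So $F_\varphi$ is within $o(1)$ of a uniformly Lipschitz function.

Let $F=(f-\int f\zeta\,dx')/A$, where $\zeta\in C_c^\infty(B_1')$ is a fixed probability density. By \eqref{fholder}, $|F|\leq C$ and $F$ is asymptotically equicontinuous in $x'$. Its mollifications in $x'$ are of the form $F_\varphi$. Hence a subsequence converges locally uniformly to a continuous function $F^\infty$ with $|F^\infty|\leq C$.

Since $\beta\to1$, \eqref{ode1} and \eqref{ode2} give $(F^\infty_\varphi)''=-F^\infty_{\Delta'\varphi}$ for all $\varphi$ of zero mean. In other words, $\nabla'F^\infty$ is harmonic. With $\xi=\nabla'F^\infty(0,t_0)$, interior estimates give
\[
 F^\infty(x',t)=F^\infty(0,t)+\xi\cdot x'+O(\theta^2)\qquad\text{for }|x'|\leq\theta,\ |t-t_0|\leq2\theta.
\]

For $x\in B_\theta$ and $t=\tilde v(x)$, we deduce that $x_n-A\xi\cdot x'=f(0,t)+O(\theta^2A)+o(A)$. Therefore
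\[
 \tilde v(x)=\tilde v(0,x_n-A\xi\cdot x')+O(\theta^2A)+o(A).
\]
Up to $O(A^{1.8})$, $u$ equals $\tilde v$ or $m^*+|\tilde v|$. So $\E(0,\theta)\leq C\theta A+o(A)$, which contradicts \eqref{lower} if $\theta$ is small.
\end{proof}

\subsection{Regularity of flat solutions}

\begin{proof}[Proof of Theorem~\ref{flat}]
Fix a small dimensional $\eta$ for which Lemmas~\ref{drift} and \ref{decay} hold.

\medskip\noindent\emph{Step 1: Flatness persists.}
We claim that, if $\eps$ is small, $u$ is $\eta$-flat in $B_r(x)$ for all $x\in B_{3/4}$ and $r\leq1/16$. For $x\in B_{7/8}$, let $\rho(x)$ be the supremum of the radii $r\leq1/16$ at which flatness fails, or zero if there are none. Clearly $\rho\leq\eps/\eta$.

Suppose that the claim fails along a sequence with $\eps\to0$. Start at a point $x\in B_{3/4}$ with $\rho(x)>0$, and move to $y$ whenever $\rho(y)>\max\{2\rho(x),|x-y|^2\}$. The process stops after a total displacement of at most $C\sqrt{\eps/\eta}$. It ends at a point $x_*\in B_{13/16}$ with
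\[
 \rho_*:=\rho(x_*)>0,\qquad\rho(y)\leq\max\{2\rho_*,|y-x_*|^2\}\quad\text{for }y\in B_{7/8}.
\]
For $2\rho_*<s\leq1/64$, we apply Lemma~\ref{decay} in the ball of radius $s^{2/3}$ about $x_*$. This gives
\begin{equation}\label{twosided}
 \E(x_*,s)\leq\min\big\{\eta,\ 2s^{\kappa/3}+(2\rho_*/s)^\kappa\big\}.
\end{equation}
The sum of the right side over dyadic $s$ in this range is at most $C\sqrt\eta$. Since $\bar P(x_*,1/64)\to1$, Lemma~\ref{drift} shows that $|\bar P(x_*,s)-1|\leq C\sqrt\eta$ in the whole range.

The linear rescalings of $u$ at $x_*$ and scale $\rho_*$ converge, along a subsequence, to an entire $0$-solution $v$ of linear growth. It satisfies $\E(0,R)\leq(2/R)^\kappa$ and $|\bar P(0,R)-1|\leq C\sqrt\eta$ for $R>2$. So its blow-downs depend on one variable, and they are multiples of profiles with slope near one. By Lemma~\ref{liouville}, the same is true of $v$. But then $u$ is eventually $\eta$-flat in $B_r(x_*)$ for all $r\in[\rho_*/2,\rho_*]$, contrary to the definition of $\rho_*$.

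\medskip\noindent\emph{Step 2: Proof of (i).}
Flatness at all scales gives $|\nabla u|\leq2+2\eta$. For $x\in B_{1/2}$, Lemma~\ref{decay} in $B_{1/16}(x)$, with $\rho\to0$, gives $\E(x,r)\leq\min\{\eta,Cr^\kappa\}$. Now (i) follows from Lemma~\ref{drift}.

\medskip\noindent\emph{Step 3: Proof of (ii).}
Let $g=|x_n|$. By Lemma~\ref{drift}, the directions $e_{x,r}$ stay within $C\sqrt\eta$ of $e_n$. Every linear blow-up of $u$ at a point of $B_{1/2}$ is therefore a convex function $G(y\cdot e)$, with $e$ near $e_n$. It is $\eta$-flat in every ball, so $|G'|\geq\frac13$ almost everywhere. In particular, $|u_n|\geq\frac14$ almost everywhere, and $u$ has no local maximum on any vertical line.

For $x'\in B'_{1/4}$, the function $u(x',\cdot)$ thus has a unique minimum point $s(x')$ in $[-\frac14,\frac14]$, and this point is close to zero. Writing $m(x')$ for the minimum, we have
\[
 u(x',x_n)\geq m(x')+\tfrac14|x_n-s(x')|,
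\]
first for almost every $x'$ and then for all $x'$ by continuity. Hence $m$ and $s$ are Lipschitz.

Let $\mathcal G$ be the graph of $s$. At a point $z\in\mathcal G$, every blow-up satisfies $G(\tau)\geq|\tau|/3$. It follows that $m(y')\geq m(z')-o(|y'-z'|)$. So $\nabla m=0$ almost everywhere, and $m$ is constant. It also follows that $\liminf_{r\to0}r^{1-n}|\Delta u|(B_r(z))\geq c$. The standard density theorem gives $|\Delta u|(\mathcal G)\geq c\,\Hn(\mathcal G)>0$.

\medskip\noindent\emph{Step 4: Proof of (iii).}
For a $0$-solution, the blow-ups at a point of $B_{1/2}$ are positive multiples of profiles. If one of them is affine near the origin, then $u$ is harmonic near the point by Lemma~\ref{linear}. Otherwise a rescaling and a rotation put us in the situation of Step 3.

At points off $\mathcal G$ the blow-ups are monotone in $x_n$, hence affine, so $u$ is harmonic there. Let $h=u-m$ above $\mathcal G$ and $h=m-u$ below it. The positive and negative parts of $h$ are Lipschitz and subharmonic. Thus $\Delta h=\vartheta\,\Hn|_{\mathcal G}$ with $\vartheta$ bounded. All blow-ups of $h$ at points of $\mathcal G$ are linear, so $\vartheta$ vanishes at its Lebesgue points. Therefore $h$ is harmonic.
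\end{proof}

\section{Lipschitz regularity}\label{s5}

We first prove a growth estimate at a single point, and then a universal estimate for solutions already known to be Lipschitz.

\begin{lemma}[Linear growth]\label{growth}
Let $u$ be a $1$-solution with $|u|\leq1$ in $B_1$. Suppose that $u\geq u(0)$, or that $u$ depends on two variables, or that $|\Delta u|$ charges at most one level set. Then $\osc_{B_r}u\leq Cr$ for all $r\leq1$.
\end{lemma}

\begin{proof}
Otherwise there are such solutions $u_k$ and radii $r_k$ with $M_k(r_k)\to\infty$, where $M_k(r)=r^{-1}\osc_{B_r}u_k$. Let $s_k>r_k$ be the largest radius with $M_k(s_k)=M_k(r_k)^{1/2}$. Then $s_k\to0$, and
\[
 v_k(x)=\frac{u_k(s_kx)-u_k(0)}{s_kM_k(s_k)}
\]
is an $o(1)$-solution with $\osc_{B_1}v_k=1$ and $\osc_{B_R}v_k\leq R$ for $1\leq R<1/s_k$. A subsequence converges to a nonconstant entire $0$-solution $v$ of linear growth.

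It suffices to show that $v$ depends on one variable. In that case Theorem~\ref{flat}(i) bounds $\nabla v_k$ uniformly near the origin, contradicting $M_k(r_k)/M_k(s_k)\to\infty$.

\medskip\noindent\emph{Case 1: $u_k\geq u_k(0)$.} Then Lemma~\ref{nonneg} applies to $v$.

\medskip\noindent\emph{Case 2: $u_k$ depends on two variables.} In the plane, stationarity says that $(\partial_1v-i\partial_2v)^2$ is holomorphic. By \eqref{cacc} its modulus has bounded averages on large discs, so it is constant. Thus $\nabla v=\pm\xi$ almost everywhere for a fixed vector $\xi$.

\medskip\noindent\emph{Case 3: $|\Delta v_k|$ charges no level other than $\tau_k$.} We may assume that $\tau_k\to\tau\in[-\infty,\infty]$. Let a smooth function $\varphi$ touch $v$ from below at a point $z$ with $v(z)\neq\tau$ and $\nabla\varphi(z)\neq0$, and apply Lemma~\ref{contact}.

If (B) holds, then Theorem~\ref{flat}(ii) applies to $v_k$, for large $k$, in a small ball about $z$ on which $v$ stays away from $\tau$. This produces a charged level different from $\tau_k$, which is impossible. So (A) holds. By Lemma~\ref{linear}, $v$ is harmonic near $z$, and $\Delta\varphi(z)\leq0$.

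Since $v$ is subharmonic, it is a viscosity solution of $|\nabla v|\Delta v=0$ in $\{v\neq\tau\}$. Viscosity solutions of this equation are harmonic \cite[Lemma 6]{IS}. If $v$ omits the value $\tau$, it is therefore affine. Otherwise $|v-\tau|$ is subharmonic and has the same tensor $S$ as $v$. We then apply Lemma~\ref{nonneg} to $|v-\tau|$ at one of its zeros.
\end{proof}

\begin{lemma}\label{rigid}
Let $v$ be an entire $0$-solution with $|\nabla v|\leq1$. If $v=x_n$ in some ball $B$, then $v$ is a profile.
\end{lemma}

\begin{proof}
The function $w=v-x_n$ is subharmonic and nonincreasing in $x_n$. Hence $w\leq0$ in $B+[0,\infty)e_n$, and the strong maximum principle gives $w=0$ there. For $y\in B$ and $T>0$ we thus have $v(x)\geq y_n+T-|x-y-Te_n|$. Letting $T\to\infty$, we get $w\geq0$ in $\R^n$.

Let $z$ belong to the closed set $\mathcal Z=\{w=0\}$. By Lemma~\ref{contact} and Theorem~\ref{flat}(iii), $v=c+|h|$ near $z$, with $h$ harmonic. The upward ray from $z$ lies in $\mathcal Z$, so $|\partial_nh(z)|=1\geq|\nabla h|$. By the maximum principle, $\nabla h=\pm e_n$. Near $z$, therefore, either $v=x_n$ or $v=z_n+|x_n-z_n|$.

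Each horizontal section of $\mathcal Z$ is thus open and closed. So $\mathcal Z$ is $\R^n$ or a half-space $\{x_n\geq t\}$. In the second case, $v=2t-x_n$ in a ball tangent to $\{x_n=t\}$ from below. The same argument in the direction $-e_n$ gives $v=2t-x_n$ in $\{x_n\leq t\}$.
\end{proof}

\begin{lemma}[A priori estimate]\label{apriori}
A locally Lipschitz $1$-solution with $|u|\leq1$ in $B_2$ satisfies $|\nabla u|\leq C$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Otherwise $L_k=\|(1-|x|)\nabla u_k\|_{L^\infty(B_1)}\to\infty$ for a sequence of such solutions. Choose points $x_k$ of differentiability of $u_k$, which are Lebesgue points of $\nabla u_k$, with $(1-|x_k|)|\nabla u_k(x_k)|\geq(1-1/k)L_k$. Rescale the ball of radius $(1-|x_k|)L_k^{-1/2}$ about $x_k$ to $B_1$, and normalize the gradient at the center. We obtain $o(1)$-solutions $w_k$ with
\[
 w_k(0)=0,\qquad|\nabla w_k(0)|=1,\qquad|\nabla w_k|\leq1+o(1),\qquad\osc_{B_1}w_k\to0.
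\]

Let $\Theta_k(r)=r^{-1}\min_g\sup_{B_r}|w_k-g|$, where $g$ ranges over profiles. This is continuous in $r$ and tends to zero as $r\to0$. For fixed $r$, on the other hand, $\liminf_k\Theta_k(r)\geq\frac12$. Let $s_k$ be the smallest radius with $\Theta_k(s_k)=\eps$, where $\eps$ is the constant of Theorem~\ref{flat}. Then $s_k\to0$.

A subsequence of $v_k=w_k(s_k\cdot)/s_k$ converges to an entire $0$-solution $v$ with $|\nabla v|\leq1$. Its uniform distance in $B_1$ from the set of profiles is exactly $\eps$.

For $v_k$ we have $\bar P(0,0+)=1+o(1)$. By Theorem~\ref{flat}(i) and strong convergence, $v$ satisfies $|\bar P(0,r)-1|\leq Cr^\kappa$. By Theorem~\ref{flat}(iii), $v=c+|h|$ near the origin, and so $|\nabla h(0)|=1\geq|\nabla h|$. Hence $h$ is affine, and $v$ is affine with slope one in some ball. Lemma~\ref{rigid} shows that $v$ is a profile, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
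H\"older continuity is Theorem~\ref{holder}. Let $L$ be the quantity in parentheses in \eqref{bound}, which we may assume to be positive. Then $u(x_0+Rx)/(RL)$ is a $1$-solution bounded by one in $B_2$. By Lemma~\ref{apriori} and a covering argument, \eqref{bound} follows once we know that $u$ is locally Lipschitz.

Under (a), we apply Lemma~\ref{growth} with an arbitrary center. Under (b), the continuity of $u$ shows that each point has a neighborhood in which at most one level is charged, and we conclude in the same way.

Under (c), we may normalize so that $u$ is a $1$-solution with $0\leq u\leq1$ in $B_3$. Let $y\in B_1\cap\{u>0\}$, and let $d=\min\{\frac12,\dist(y,\{u=0\})\}$. Then $u\leq Cd$ in $B_d(y)$. This is clear if $d=\frac12$, and otherwise it follows from Lemma~\ref{growth} at a zero nearest to $y$. Since $u$ is locally Lipschitz in $B_d(y)$, Lemma~\ref{apriori}, rescaled to this ball, gives $|\nabla u|\leq C$ near $y$. Finally, $\nabla u=0$ almost everywhere in $\{u=0\}$. Hence $|\nabla u|\leq C$ almost everywhere in $B_1$.
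\end{proof}

\end{document}
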